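\documentclass[11pt]{article}
\usepackage{amsmath,slashed}
\newcommand{\kh}{\hat{\mathbf k}}
\newcommand{\zh}{\hat{\mathbf z}}
\newcommand{\ve}{\mathbf e}
\newcommand{\vn}{\mathbf n}
\newcommand{\vb}{\mathbf b}
\newcommand{\vd}{\mathbf d}
\newcommand{\vl}{\mathbf l}
\newcommand{\vlb}{\bar{\mathbf l}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\title{Top quark spin correlations beyond the soft gluon approximation:\\
an exact separation of radiation from anomalous couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We treat polarized $e^-e^+\to t\bar t$ with general $\gamma/Z$ dipole couplings at next-to-leading order in QCD, for gluons of any energy. The four amplitudes that conserve angular momentum along the top axis factorize exactly into the eikonal factor and simple polynomials. From them we build decay lepton asymmetries in which real gluon emission cancels. Their complete ${\cal O}(\alpha_s)$ values are elementary, and are the same for all energy cuts that treat $t$ and $\bar t$ alike. We also find a spin correlation that vanishes identically in the standard model at next-to-leading order.
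\end{abstract}

\section{Introduction}

The top quark is too short-lived to lose its spin in hadronization \cite{Bigi}, and the charged lepton from its decay analyzes that spin almost perfectly \cite{CJK}. Lepton angular distributions in $e^-e^+\to t\bar t$ therefore measure the magnetic and electric dipole couplings of the top quark. Gluon radiation distorts the same distributions and must be separated from the signal.

Kiyo, Kodaira, Morii, Nasuno and Parke \cite{KKMNP} studied this problem in the off-diagonal spin basis \cite{MPS}. Relying on numerical evidence that hard gluons rarely change the top spin \cite{KNP}, they adopted the soft gluon approximation (SGA) and proposed an azimuthal asymmetry to probe the CP violating couplings. Later analytic work on these couplings also used the SGA \cite{Rindani}.

In the standard model (SM), the full ${\cal O}(\alpha_s)$ spin density matrix is known \cite{SMrho}. With dipole couplings, predictions at next-to-leading order (NLO) are obtained numerically for each observable and each set of cuts \cite{NLO}. CP-odd and optimal observables have been constructed from tree amplitudes \cite{CP,ILC,tomo}. For $\tau$ pairs, a combination of spin asymmetries isolates the Pauli form factor in two-body final states, and radiation is again added numerically \cite{tau}.

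In this paper we show that real radiation can be removed exactly at NLO. Section 2 gives a spin correlation that vanishes in the SM at every phase space point. Section 3 derives an exact factorization for hard gluons, with all dipole couplings included. Section 4 contains the main result, eq.~(\ref{main}). It gives the complete NLO values of three asymmetries that are linear in the dipole couplings, one of which is a CP-odd version of the asymmetry of ref.~\cite{KKMNP}. To our knowledge these relations are new.

We take massless electrons of definite helicity, a standard gluon coupling, and the narrow width approximation. Radiation in a decay is counted as part of the parent quark. It then changes only the analyzing power $\kappa$ of the lepton \cite{CJK}, which is restored by replacing $\vl,\vlb$ with $\vl/\kappa,\vlb/\kappa$ in all event weights below. Here $\vl$ and $\vlb$ are the directions of $l^+$ and $l^-$ in the $t$ and $\bar t$ rest frames.

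\section{A spin correlation without QCD corrections}

The off-diagonal basis is useful because some spin configurations are absent at tree level. A hard gluon can flip the spins and populate such configurations. One interference term, however, remains zero.

Consider $e^-_Le^+_R$; for the other helicity all spins are reversed. The lepton current is $L^\mu=[\bar e|\gamma^\mu|e\rangle$. Define two spin states of the pair by
\begin{equation}
{\rm I}:\quad \bar u_t|e\rangle=\langle e|v_{\bar t}=0,\qquad\qquad
{\rm II}:\quad \bar u_t|\bar e]=[\bar e|v_{\bar t}=0 .
\end{equation}
Let $\vb_i$ and $\vb_i'$ be the electron and positron directions in the rest frame of $t$ ($i=1$) or $\bar t$ ($i=2$). The spins point along $\vb_i$ in state I and along $-\vb_i'$ in state II.

For one helicity of an emitted gluon or photon we may choose $\epsilon^\mu\propto[k|\gamma^\mu|e\rangle$. Then $\slashed\epsilon$ and $\slashed L$ both have the form $|e\rangle[x|+|x]\langle e|$. So does the lepton current with an initial state photon, because $\slashed\epsilon|e\rangle=0$ removes the emission from the electron leg.

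In state I, a matrix of this form turns $\bar u_t$ into a multiple of $\langle e|$, and $v_{\bar t}$ into a multiple of $|e\rangle$. Chiral projectors do not change this. A top line with one vertex is therefore proportional to $\langle e|v_{\bar t}=0$. A top line with two vertices, joined by a propagator of momentum $P$, is proportional to $\langle e|(\slashed P+m)|e\rangle=0$. Thus this helicity cannot produce state I. With $\epsilon^\mu\propto[\bar e|\gamma^\mu|k\rangle$, the same argument shows that the other helicity cannot produce state II. Amplitude zeros of this kind are familiar from supersymmetric Ward identities \cite{SWI}.

Together the two zeros give an observable statement. Every real emission term in the density matrix element $\langle{\rm I}|\rho|{\rm II}\rangle$ has a vanishing factor. The Born amplitude vanishes in both states, so its interference with any one-loop amplitude does not contribute either. Hence
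\begin{equation}
\langle{\rm I}|\rho|{\rm II}\rangle=0 \label{zero}
\end{equation}
through NLO in both QCD and the electroweak theory, for all momenta.

Multiply the projectors on I and II, and replace the Pauli matrices of $t$ and $\bar t$ by their estimators $3\vl$ and $-3\vlb$. Eq.~(\ref{zero}) then says that the complex weight $z_1z_2$ has mean zero, where
\begin{align}
z_1&=1-\vb_1\cdot\vb_1'+3\,\vl\cdot(\vb_1-\vb_1'-i\,\vb_1\times\vb_1'),\nonumber\\
z_2&=1-\vb_2\cdot\vb_2'-3\,\vlb\cdot(\vb_2-\vb_2'-i\,\vb_2\times\vb_2').
\end{align}
This holds for any cuts on the production momenta and any vector and axial couplings. It is an analogue, for top spins, of the Lam--Tung relation \cite{LT}.

Dipole vertices are combinations of $|e\rangle\langle e|$ and $|\bar e][\bar e|$. Away from the beam axis the first produces state II and the second produces state I. They therefore violate eq.~(\ref{zero}) at tree level, but only at second order in the couplings. We now turn to observables with a linear response.

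\section{Production amplitudes with anomalous couplings}

Let $p_1,p_2,k$ be the $t$, $\bar t$ and gluon momenta, with $q=p_1+p_2+k$, $s=q^2$ and $\beta^2=1-4m^2/s$. For a given beam helicity, photon and $Z$ exchange combine into one vertex,
\begin{equation}
\Gamma=\slashed L\,(f_V+f_A\gamma_5)+\frac{\slashed q\slashed L}{2m}\,(g_M+g_E\gamma_5),\qquad L\cdot q=0 .\label{vertex}
\end{equation}
The couplings may be complex, and we write $f_{R,L}=f_V\pm f_A$ and $g_{R,L}=g_M\pm g_E$. This form is invariant under QCD gauge transformations without a contact term. By the Gordon identity, $g_E$ corresponds to $-if_3/2$ in ref.~\cite{KKMNP}.

We work in the $t\bar t$ rest frame, with $\zh$ along the top momentum. The top has speed $v$ and Lorentz factor $\gamma=\cosh\eta$. The gluon has energy $\omega$ and direction $\kh$. As coordinates on the Dalitz plot we take
\begin{equation}
w=\frac{\omega}{2m\gamma},\qquad c=\kh\cdot\zh,\qquad\text{so that}\quad s=4m^2\gamma^2(1+2w).
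\end{equation}
The exchange of $t$ and $\bar t$ reverses $c$. Any current orthogonal to $q$ can be written as
\begin{equation}
L=(0,\ve)+w\,(\kh\cdot\ve)\,(1,\kh).
\end{equation}
A pure boost to the $e^-e^+$ frame turns it into $(0,\mathsf N\ve)$, where $\mathsf N=1+(\sqrt{1+2w}-1)\,\kh\kh^T$.

Apart from $g_sT^a$, the emission amplitude is
\begin{equation}
\bar u_t\left[S\,\Gamma+\frac{\slashed\epsilon\slashed k\,\Gamma}{2p_1\cdot k}+\frac{\Gamma\,\slashed\epsilon\slashed k}{2p_2\cdot k}\right]v_{\bar t},\qquad
S=\frac{p_1\cdot\epsilon}{p_1\cdot k}-\frac{p_2\cdot\epsilon}{p_2\cdot k}=\frac{-2v\,\epsilon_z}{\omega(1-v^2c^2)} .\label{amp}
\end{equation}
We use circular polarizations with $\epsilon^0=0$, so $|S|^2$ is the same for both helicities $h=\pm1$. The vector $\vn=\boldsymbol\epsilon/\epsilon_z$ satisfies
\begin{equation}
n_z=1,\qquad i\,\vn\times\kh=h\,\vn,\qquad \vn_\perp\cdot\kh_\perp=-c,\qquad
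|\vn_\perp|^2=\nu\equiv\frac{1+c^2}{1-c^2}.\label{nprop}
\end{equation}

Write $[\mathbf x]=\boldsymbol\sigma\cdot\mathbf x$ and use the chiral representation, with left-handed components first. For $h=+1$,
\begin{equation}
\frac{\slashed\epsilon\slashed k}{2p_{1,2}\cdot k}=S\,r_{1,2}\begin{pmatrix}[\vn]&0\\0&0\end{pmatrix},\qquad r_{1,2}=w\left(\frac1v\pm c\right).
\end{equation}
Since $[\vn]([\kh]-1)=([\kh]+1)[\vn]=0$, the bracket in eq.~(\ref{amp}) equals $S\left(\begin{smallmatrix}A&-B\\ C&-D\end{smallmatrix}\right)$ with
\begin{align}
A&=\gamma g_L\left\{[\vd_+]+r_1[\vn][\vd_+]+r_2[\vd_+][\vn]\right\},\qquad D=\gamma g_R\,[\vd_-],\nonumber\\
B&=f_R\left\{[\ve]+w(\kh\cdot\ve)([\kh]-1)+r_1[\vn][\ve]\right\},\nonumber\\
C&=f_L\left\{[\ve]+w(\kh\cdot\ve)([\kh]+1)+r_2[\ve][\vn]\right\},\label{blocks}\\
\vd_\pm&=(1+w)\,\ve+w(\kh\cdot\ve)\,\kh\pm iw\,\ve\times\kh .\nonumber
\end{align}
With $\Lambda=e^{\eta\sigma_3/2}$, the spinors are $u_t=\sqrt m\,(\Lambda^{-1}\xi,\Lambda\xi)$ and $v_{\bar t}=\sqrt m\,(\Lambda\zeta,-\Lambda^{-1}\zeta)$. The amplitude is then $2mS\,\xi^\dagger\mathsf M\zeta$, where
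\begin{equation}
\mathsf M=\tfrac12\left(\Lambda A\Lambda+\Lambda B\Lambda^{-1}+\Lambda^{-1}C\Lambda+\Lambda^{-1}D\Lambda^{-1}\right)
\equiv\sum_{\mu=0}^3\sum_{j=1}^3\sigma_\mu M_{\mu j}\,e_j \label{M}
\end{equation}
and $\sigma_0=1$.

As a check, take $f_V=1$ with the other couplings zero. Summing $\frac12{\rm tr}\,\mathsf M\mathsf M^\dagger$ over an orthonormal set of currents gives
\[
1+\frac{s}{2m^2}+\frac{2\gamma^2w^2(1-v^4c^4)}{v^2(1-c^2)} .
\]
Multiplied by $|S|^2$, this is the known Dalitz distribution \cite{Ioffe}. The pole at $c=\pm1$ is the spin flip radiation that the SGA misses. It survives where the eikonal factor vanishes.

The pole comes from $\vn_\perp$. A component of $M_{\mu j}$ that is invariant under rotations about $\zh$ can contain $\vn_\perp$ only through $\vn_\perp\cdot\kh_\perp$ and $(\vn\times\kh)_z$. Both are regular by eq.~(\ref{nprop}). There are four such components,
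\begin{equation}
H_L=M_{33},\qquad H_S=M_{03},\qquad H_T=\frac{M_{11}+M_{22}}{2\gamma},\qquad H_A=\frac{i(M_{12}-M_{21})}{2\gamma}.
\end{equation}
They are also the only ones present in a two-body final state.

To compute them, consider any matrix $X(\ve)$ linear in $\ve$. Let ${\cal L}[X]$ and ${\cal T}[X]$ be the diagonal entries, at $\sigma_3=\lambda=\pm1$, of $X(\zh)\sigma_3$ and of $\frac12\{X(\hat{\mathbf x})\sigma_1+X(\hat{\mathbf y})\sigma_2\}$. Eq.~(\ref{M}) gives
\begin{align}
2(H_L+\lambda H_S)&=e^{\lambda\eta}{\cal L}[A]+{\cal L}[B]+{\cal L}[C]+e^{-\lambda\eta}{\cal L}[D],\nonumber\\
2\gamma(H_T+\lambda H_A)&={\cal T}[A]+e^{\lambda\eta}{\cal T}[B]+e^{-\lambda\eta}{\cal T}[C]+{\cal T}[D].\label{proj}
\end{align}
Table I lists the projections needed. Its last row uses $\vn\cdot\vd_+=\vn\cdot\ve$ and
\[
i\,\vn\times\vd_+=(1+w)\,i\,\vn\times\ve+w(\kh\cdot\ve)\,\vn+w(\vn\cdot\ve)\,\kh .
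\]
\begin{center}
\begin{tabular}{|c||c|c|}\hline
$X$&${\cal L}[X]$&${\cal T}[X]$\\ \hline\hline
$[\ve]$&$1$&$1$\\
$\kh\cdot\ve$&$\lambda c$&$0$\\
$(\kh\cdot\ve)[\kh]$&$c^2$&$(1-c^2)/2$\\
$[i\,\ve\times\kh]$&$0$&$-\lambda c$\\
$[\vn][\ve]$, $[\ve][\vn]$&$\lambda$&$\pm\lambda$\\
$[\vn][\vd_+]$, $[\vd_+][\vn]$&$\lambda\pm2wc$&$\pm\{\lambda(1+w)-wc\}$\\ \hline
\end{tabular}\\[0.1in]
Table I: Projections of the terms in eq.~(\ref{blocks}). Upper signs refer to the first ordering.
\end{center}
Reflection in the event plane gives the other gluon helicity. It reverses $h$, $\lambda$, $f_A$ and $g_E$. Inserting $e^{\lambda\eta}=\gamma(1+\lambda v)$, we obtain
\begin{align}
H_L&=x_L\,G-h\,\gamma^2x_0\,g_E,\qquad\qquad G\equiv f_V+\frac{s}{4m^2}\,g_M,\nonumber\\
H_T&=x_T(f_V+g_M)-w^2c^2g_M+h\,wc\,(vf_A+wc\,g_E),\nonumber\\
vH_S&=-\gamma^2x_S\,g_E+h\left\{w(f_V+g_M)+\gamma^2v^2x_0\,g_M\right\},\label{H}\\
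vH_A&=x_Af_A-vw^2c\,g_E+h\,vwc\left\{f_V+(1+w)g_M\right\},\nonumber
\end{align}
where
\begin{gather*}
x_L=1+wc^2,\qquad x_T=1+\tfrac12w(3-c^2),\qquad x_0=w(1+2wc^2),\\
x_S=v^2(x_L+x_0)+w,\qquad x_A=v^2(x_T-w)+w .
\end{gather*}
Eq.~(\ref{H}) is exact in the gluon energy and in the couplings. At $w=0$ it gives the Born amplitudes.

We also need the virtual correction, for which $v=\beta$. Define $p=p_1-p_2$ and
\begin{equation}
a=\frac{\alpha_sC_F}{4\pi},\qquad
J=\int_0^1\frac{dz}{z^2-\beta^2-i0}=\frac1{2\beta}\left(\ln\frac{1-\beta}{1+\beta}+i\pi\right).
\end{equation}
In Feynman gauge the vertex numerator is $(2p_1^\alpha+\gamma^\alpha\slashed\ell)\,\Gamma\,(-2p_{2\alpha}+\slashed\ell\gamma_\alpha)$. Combining the denominators shifts $\ell$ by $-y(p+zq)/2$, with $0<y<1$ and $|z|<1$, and leaves the mass term $y^2s(z^2-\beta^2)/4$. With anticommuting $\gamma_5$, the integrals give
\begin{align}
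\delta\Gamma={}&U\,\Gamma-\frac{2aJ}{s}\{\slashed q\slashed p,\Gamma\}
-\frac a{2s}\gamma^\alpha\left[J\,\slashed p\,\Gamma\slashed p+(1+\beta^2J)\,\slashed q\,\Gamma\slashed q\right]\gamma_\alpha\nonumber\\
&+a\left(\Delta+\ln\frac{\mu_R^2}{m^2}+1+2\beta^2J\right)\Gamma_f .
\end{align}
Here $\Gamma_f$ is the first term of eq.~(\ref{vertex}) and $\Delta$ is the $\overline{\rm MS}$ pole. The scalar $U$ includes the infrared divergence and the wave function renormalization. It is the same for all couplings.

Since $\slashed q\slashed p=s\beta\,{\rm diag}(\sigma_3,-\sigma_3)$, the anticommutator amounts to the shift $\eta\to\eta-4a\beta J$ in eq.~(\ref{proj}). The square bracket contributes nothing for dipole vertices. It multiplies $\Gamma_f$ by $-a(1+2\beta^2J)$ for a longitudinal current and by $-a$ for a transverse one. We take $g_{M,E}$ to be $\overline{\rm MS}$ couplings at $\mu_R=m$. Up to a common factor, the two-body amplitudes are then
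\begin{align}
H_L&=f_V+\gamma^2g_M(1-4a\beta^2J),\nonumber\\
H_T&=f_V(1-2a\beta^2J)+g_M,\label{virt}\\
H_S&=-\gamma^2\beta\,g_E\,(1-4aJ).\nonumber
\end{align}

\section{Decay asymmetries with anomalous couplings}

We first show how products of amplitudes are measured. At fixed $(w,c)$, an event is specified by $\vl$, $\vlb$ and the electron direction $\vb$ in the $e^-e^+$ frame. Axes are carried by pure boosts from the $t\bar t$ frame. The distribution of these three directions is
\begin{equation}
d\Sigma(w,c)\,\left\langle{\rm tr}\left\{(1+[\vl])\,\mathsf M\,(1+[\vlb])\,\mathsf M^\dagger\right\}\right\rangle .
\end{equation}
The brackets denote the average over $h$. The measure $d\Sigma$ is $|S|^2$ times phase space and does not depend on the four couplings. For electron helicity $h_e=\pm1$ we have $\ve=\mathsf N^{-1}\boldsymbol\varepsilon$, with $\varepsilon_i\varepsilon_j^*=\frac12(\delta_{ij}-b_ib_j-ih_e\epsilon_{ijk}b_k)$.

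Define the event weights
\begin{align}
\Theta_{\mu\mu'}&=\tfrac1{16}\,{\rm tr}\left\{\sigma_\mu(1+3[\vl])\,\sigma_{\mu'}(1+3[\vlb])\right\},\nonumber\\
\Omega_{jj'}&=3\,\mathsf N_{ji}\,\mathsf N_{j'i'}\left(2\delta_{ii'}-5b_ib_{i'}+ih_e\epsilon_{ii'k}b_k\right).
\end{align}
The average of $e_ie_{i'}^*\Omega_{jj'}$ over $\vb$ is $\delta_{ij}\delta_{i'j'}$. The average of $(1+[\vl])_{\alpha\alpha'}(1+3[\vl])_{\tau\tau'}$ over $\vl$ is $2\delta_{\alpha\tau'}\delta_{\tau\alpha'}$, and likewise for $\vlb$. It follows that
\begin{equation}
\text{the weight }\ \Theta_{\mu\mu'}\,\Omega_{jj'}\ \text{ measures }\ \langle M_{\mu j}M^*_{\mu'j'}\rangle\,d\Sigma .\label{dict}
\end{equation}
Each moment below is thus an explicit weighted sum over events. Its weight is bounded and becomes independent of $\kh$ as $w\to0$, so it is infrared safe.

Eq.~(\ref{H}) already implies a general result. Take the sixteen real bilinears of $H_L$, $H_T$, $vH_S$ and $vH_A$, averaged over $h$. They are linear in the sixteen real bilinears of the couplings, with a matrix $\Phi$ that is polynomial in $w,c,v,\gamma$. At $w=0$ this matrix is independent of $c$, and it is invertible because $\beta\neq0$. Applying the adjugate of $\Phi$ gives sixteen infrared safe moments, each equal to $\det\Phi$ times one bilinear of the couplings. Real emission multiplies all of them by the same factor. For their ratios, therefore, the SGA is exact at NLO, whatever the size of the couplings.

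To first order in the dipole couplings, much simpler moments suffice:
\begin{equation}
P_0=\langle|H_L|^2\rangle,\qquad
P_M=\langle(x_TH_L-x_LH_T)H_L^*\rangle,\qquad
P_E=-v\,\langle H_SH_L^*\rangle .
\end{equation}
Terms odd in $h$ drop out of the averages. With $\rho_0=s/4m^2-1$, eq.~(\ref{H}) gives
\begin{align}
P_0&=x_L^2|G|^2,\nonumber\\
P_M&=x_L^2\,(\rho_0x_T+w^2c^2)\,g_MG^*+\gamma^2v\,x_Lx_0\,wc\,f_Ag_E^*,\label{P}\\
P_E&=\gamma^2\left(x_Lx_S\,g_EG^*+wx_0\,Gg_E^*\right).\nonumber
\end{align}
In particular, SM gluon emission gives exactly zero for $P_M$ and $P_E$ everywhere in the Dalitz plot. We normalize them with
\begin{equation}
Q_M=(\rho_0x_T+w^2c^2)\,P_0,\qquad Q_\pm=\gamma^2(x_Lx_S\pm wx_0)\,P_0/x_L^2 .
\end{equation}
The $f_Ag_E^*$ term is odd in $c$. After symmetrization in $c$, eq.~(\ref{P}) becomes
\begin{equation}
P_M=\frac{g_M}{f_V}\,Q_M,\qquad
\re P_E=\re\!\left(\frac{g_E}{f_V}\right)Q_+,\qquad
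\im P_E=\im\!\left(\frac{g_E}{f_V}\right)Q_- .\label{id1}
\end{equation}

We next treat the azimuthal asymmetry of ref.~\cite{KKMNP}. It compares the numbers of leptons on the two sides of the production plane, and so measures the normal polarization. We use the CP-odd combination of the two single-lepton moments, with weight
\begin{equation}
\frac{9\,v\,h_e}{8\gamma}\,(\vl+\vlb)\cdot(\zh\times\tilde{\vb}),\qquad \tilde{\vb}=(\det\mathsf N)\,\mathsf N^{-1}\vb .\label{wphi}
\end{equation}
For two-body events this is the triple product used in linear collider studies \cite{ILC}, so its leading order statistical power is the same. Since $\re\Theta_{0i}=\frac38(\vl+\vlb)_i$ and $\Omega_{3i}-\Omega_{i3}=6ih_e\epsilon_{3ik}\tilde b_k$, it measures
\begin{equation}
P_\phi=-v\,\im\langle H_SH_T^*\rangle+\frac v{2\gamma}\,\im\sum_{i=1,2}\langle M_{0i}M_{i3}^*\rangle .
\end{equation}

CP leaves $\zh$ and $\tilde{\vb}$ fixed, reverses $c$, and exchanges $\vl$ with $-\vlb$. By the usual argument \cite{CP}, terms without $g_E$ then cancel after symmetrization in $c$, to all orders in QCD. The $f_Ag_E^*$ terms cancel between the gluon helicities, by reflection in the event plane. At first order only the interference of $f_V$ with $g_E$ remains.

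For $h=+1$, $g_M=0$ and $i=1,2$, eqs.~(\ref{blocks}) and (\ref{M}), together with $i\,\zh\times\vn=\kh-c\,\vn$, give
\begin{align}
M_{0i}&=\frac wv f_V\,n_i-wf_A(\hat k_i-c\,n_i)
-\frac{\gamma^2w}{v}\,g_E\left\{(1-v^2c^2)\,n_i+2v^2c(1+w)\,\hat k_i\right\},\nonumber\\
M_{i3}&=-\gamma\left\{w(1-c^2)f_V+x_0\,g_E\right\}n_i\qquad\qquad(f_A=0),\label{flip}\\
M_{3i}&=wc\,f_V(2\hat k_i-c\,n_i)+\frac wv f_A(\hat k_i-c\,n_i)\qquad(g_E=0).\nonumber
\end{align}
Using eqs.~(\ref{nprop}) and (\ref{H}), we find
\begin{gather}
P_\phi=\left(x_\phi+\tfrac12\,wx_0\,\nu\right)\im(g_Ef_V^*),\label{Pphi}\\
x_\phi=\gamma^2x_Sx_T+w^3c^2+\tfrac12\gamma^2w^2\left\{(1-v^2c^2)(1+c^2)-2v^2c^2(1-c^2)(1+w)\right\}.\nonumber
\end{gather}

The term containing $\nu$ is due to spin flip. It can be measured separately, through a moment that vanishes for all two-body final states. At zeroth order in the dipole couplings,
\begin{equation}
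P_F\equiv v^2\sum_{i=1,2}\left\langle|M_{0i}|^2-v^2|M_{3i}|^2\right\rangle
=w^2|f_V|^2\left\{(1-v^4)\,\nu+v^4(1-c^2)^2\right\}.
\end{equation}
Here $|f_A|^2$ cancels by eq.~(\ref{flip}), and $f_Vf_A^*$ cancels in the helicity average. We therefore take as the normalization
\begin{equation}
Q_\phi=\frac{x_\phi P_0}{x_L^2}+\frac{1+2wc^2}{2(1-v^4)}\left\{P_F-v^4w^2(1-c^2)^2\,\frac{P_0}{x_L^2}\right\},
\end{equation}
and eq.~(\ref{Pphi}) becomes
\begin{equation}
P_\phi=\im\!\left(\frac{g_E}{f_V}\right)Q_\phi .\label{id2}
\end{equation}

Now choose any region of the Dalitz plot that is symmetric in $c$ and contains all sufficiently soft gluons. It may be the whole plot or the region left by a jet veto. Let $\int$ denote the sum over two-body events and three-body events in this region, and define
\begin{equation}
{\cal A}_M=\frac{\int P_M}{\int Q_M},\qquad
{\cal A}_E=\frac{\int\re P_E}{\int Q_+}+i\,\frac{\int\im P_E}{\int Q_-},\qquad
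{\cal A}_\phi=\frac{\int P_\phi}{\int Q_\phi}.
\end{equation}
If $r$ is the tree value of one of these ratios, its correction is $\int(P-rQ)/\int Q$. By eqs.~(\ref{id1}) and (\ref{id2}), the numerator receives nothing from the Born term or from real emission. The divergent factor $U$ multiplies the Born term and drops out too. Only the finite virtual terms remain, so the denominator is needed only at tree level.

The NLO asymmetries are thus given by the two-body amplitudes alone:
\[
{\cal A}_M=\frac{H_L-H_T}{\rho_0H_L},\qquad
{\cal A}_E=-\frac{\beta H_S}{\rho_0H_L},\qquad
{\cal A}_\phi=-\frac{\beta\,\im(H_SH_T^*)}{\rho_0|H_L|^2}.
\]
Substituting eq.~(\ref{virt}) gives our main result,
\begin{equation}
\boxed{\begin{aligned}
{\cal A}_M&=F_2+K_M\,\frac{g_M}{f_V}, & K_M&=1-6aJ,\qquad F_2=2a(1-\beta^2)J,\\
{\cal A}_E&=K_E\,\frac{g_E}{f_V}, & K_E&=1-4aJ,\\
{\cal A}_\phi&=\im\!\left(K_\phi\,\frac{g_E}{f_V}\right), & K_\phi&=1-4aJ-2a\beta^2J^* .
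\end{aligned}}\label{main}
\end{equation}
These formulas include hard gluons and all terms of order $\alpha_s g_{M,E}$. The omitted terms are of second order in $\alpha_s$ or in the dipole couplings. The result depends neither on the chosen region nor on the axial coupling. Table II gives the coefficients for the parameters of ref.~\cite{KKMNP}.

\begin{center}
\begin{tabular}{|c||c|c|}\hline
$\sqrt s$&400 GeV&800 GeV\\ \hline\hline
$\beta$&0.484&0.899\\
$\alpha_s$&0.0980&0.0910\\ \hline
$F_2$&$-0.0174+0.0517\,i$&$-0.0060+0.0065\,i$\\
$K_M$&$1.068-0.202\,i$&$1.095-0.101\,i$\\
$K_E$&$1.045-0.135\,i$&$1.063-0.067\,i$\\
$K_\phi$&$1.051-0.119\,i$&$1.088-0.040\,i$\\ \hline
\end{tabular}\\[0.1in]
Table II: The coefficients in eq.~(\ref{main}).
\end{center}

Two known results check eq.~(\ref{main}). First, $F_2$ is the one-loop Pauli form factor. So ${\cal A}_M$ measures this two-body quantity even in a sample that is inclusive in gluons. Second, $\im K_E$ and $\im K_M$ equal $-1$ and $-\frac32$ times $\alpha_sC_F/2\beta$. Near threshold these are the Coulomb phases of the $P$ and $D$ waves relative to the $S$ wave, as they should be.

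\section{Conclusion}

The separation of QCD radiation from anomalous couplings, which ref.~\cite{KKMNP} made in the SGA, can be made exactly at NLO. Eq.~(\ref{zero}) is a zero of the spin density matrix that survives hard gluons, photons and one-loop corrections. Eq.~(\ref{H}) shows that a gluon of any energy acts on the four form factors through the eikonal factor and known polynomials. As a result, the real and imaginary parts of both dipole couplings can be extracted with eq.~(\ref{main}), which involves no phase space integral and no soft cutoff.

The gain is in theoretical control rather than statistical reach. The moments ${\cal A}_M$ and ${\cal A}_E$ are not statistically optimal. All three asymmetries assume reconstructed top momenta and full or unfolded angular acceptance, and their denominators require both spins to be analyzed. The results hold at fixed order, away from the Coulomb region $\beta\sim\alpha_s$. We make no claim that the cancellation persists at ${\cal O}(\alpha_s^2)$.

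\begin{thebibliography}{99}
\bibitem{Bigi} I. Bigi, Y. Dokshitzer, V. Khoze, J. K\"uhn and P. Zerwas, Phys. Lett. B181 (1986) 157.
\bibitem{CJK} A. Czarnecki, M. Je\.zabek and J. H. K\"uhn, Nucl. Phys. B351 (1991) 70.
\bibitem{KKMNP} Y. Kiyo, J. Kodaira, K. Morii, T. Nasuno and S. Parke, hep-ph/0006021; see also hep-ph/0008065.
\bibitem{MPS} G. Mahlon and S. Parke, Phys. Rev. D53 (1996) 4886; S. Parke and Y. Shadmi, Phys. Lett. B387 (1996) 199.
\bibitem{KNP} J. Kodaira, T. Nasuno and S. Parke, hep-ph/9807209.
\bibitem{Rindani} S. D. Rindani, hep-ph/0105318; hep-ph/0304046.
\bibitem{SMrho} A. Brandenburg, M. Flesch and P. Uwer, hep-ph/9806306; L. Kaldam\"ae, S. Groote and J. G. K\"orner, arXiv:1609.03741.
\bibitem{NLO} R. R\"ontsch and M. Schulze, arXiv:1501.05939; O. Bessidskaia Bylund et al., arXiv:1601.08193; G. Durieux, M. Perell\'o, M. Vos and C. Zhang, arXiv:1807.02121.
\bibitem{CP} W. Bernreuther, O. Nachtmann, P. Overmann and T. Schr\"oder, Nucl. Phys. B388 (1992) 53; D. Atwood and A. Soni, Phys. Rev. D45 (1992) 2405.
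\bibitem{ILC} W. Bernreuther et al., arXiv:1710.06737.
\bibitem{tomo} P. Lamba, F. Maltoni, O. Miniati and E. Vryonidou, arXiv:2607.25029; M. Perelstein, M. Shaik and T. Youn, arXiv:2608.12463.
\bibitem{tau} J. Bernab\'eu, G. A. Gonz\'alez-Sprinberg, J. Papavassiliou and J. Vidal, Nucl. Phys. B790 (2008) 160; J. Gogniat, M. Hoferichter and Y. Ulrich, arXiv:2505.09678.
\bibitem{SWI} C. Schwinn and S. Weinzierl, hep-th/0602012; R. Boels and C. Schwinn, arXiv:1104.2280.
\bibitem{LT} C. S. Lam and W.-K. Tung, Phys. Rev. D21 (1980) 2712.
\bibitem{Ioffe} B. L. Ioffe, Phys. Lett. B78 (1978) 277.
\end{thebibliography}

\end{document}
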